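\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\rH{\mathrm{H}}
\newcommand\gD{\mathfrak{D}}
\newcommand\gN{\mathfrak{N}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Self-adjointness of point interactions]{Self-adjointness of Schr\"odinger
operators with point interactions in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operator, point interaction, self-adjointness,
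stationary point process}
\subjclass[2020]{35J10; 47B25; 47B80; 81Q10}

\begin{abstract}
We consider Hamiltonians $\rH_{X,\alpha}$ with point interactions on a locally
finite set $X\subset\R^d$, $d=2,3$. We prove that $\rH_{X,\alpha}$ is
self-adjoint for all coupling constants if $\sum|y_{n+1}-y_n|^2=\infty$ for every
infinite sequence of distinct centres, and that the exponent $2$ is optimal. We
also prove a Glazman--Povzner--Wienholtz theorem and a version of it for
stationary operators, in which semiboundedness is replaced by finiteness of the
density of states. Consequently, every stationary marked point process of finite
intensity defines a self-adjoint Hamiltonian. Unlike on the line, stationarity
alone does not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the operator in $L^2(\R^d)$, $d\in\{2,3\}$, which
describes a particle interacting with point scatterers. The scatterers are placed
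on a nonempty locally finite set $X\subset\R^d$ and have real coupling constants
$\alpha=\{\alpha_y\}_{y\in X}$. For the origin of this model and its applications
see \cite{AGHH}.

The operator is defined by boundary conditions. Put
$\Phi(x)=-\frac1{2\pi}\log|x|$ if $d=2$ and $\Phi(x)=\frac1{4\pi|x|}$ if $d=3$.
Let $\gD(X)$ consist of all $u\in L^2(\R^d)$ with $\Delta u\in L^2(\R^d)$, where
the Laplacian is taken in $\R^d\setminus X$. Near a centre $y\in X$ such a
function has the form
\[
u=q_y(u)\,\Phi(\cdot-y)+v,\qquad v\in W^{2,2},
\]
and we write $r_y(u):=v(y)$. The Hamiltonian $\rH_{X,\alpha}$ is the closure of
the symmetric operator $\rH^0_{X,\alpha}=-\Delta$, defined on the compactly
supported $u\in\gD(X)$ such that
\begin{equation}\label{eq:bc}
r_y(u)=\alpha_y\,q_y(u),\qquad y\in X.
\end{equation}
The question we address is when $\rH_{X,\alpha}$ is self-adjoint.

This is known to be so if the distances between the centres are bounded away
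from zero \cite{AGHH}, \cite{MS}. Most random configurations violate this
assumption. On the line one can do without it. Minami \cite{Min} proved
self-adjointness for Poisson configurations. Kostenko and Malamud \cite{KM10}
proved it for all $\alpha$ under the Carleman-type condition that the squared gaps
between consecutive centres have infinite sum on each half-line. Some condition
is needed, by an example of Shubin Christ and Stolz \cite{CS}.

Kaminaga, Mine and Nakano \cite{KMN} observed that the methods of \cite{Min} and
\cite{KM10} do not carry over to $d=2,3$. In these dimensions they proved
self-adjointness for all $\alpha$ when, for some $R>0$, the $R$-neighbourhood of
$X$ has no unbounded component. This covers Poisson configurations and bounded
perturbations of lattices, and it is the strongest earlier result known to us.
It does not cover general point processes, whose neighbourhoods may percolate for
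every $R$.

We now state our results in the order in which they are proved.
Section \ref{sec:car} contains the multidimensional Carleman test.

\begin{theorem}\label{th:car}
Suppose that
\begin{equation}\label{eq:car}
\sum_{n=1}^\infty|y_{n+1}-y_n|^2=\infty
\end{equation}
for every infinite sequence of distinct points $y_n\in X$. Then $\rH_{X,\alpha}$
is self-adjoint for every $\alpha$.
\end{theorem}

The hypothesis of \cite{KMN} implies that the terms in \eqref{eq:car} do not tend
to zero, so their theorem is a special case. Condition \eqref{eq:car} also holds
almost surely for {\em every stationary point process for which the number of
points in a unit cube has a finite moment of order $d-1$}
(Corollary \ref{cor:mom}).

In Section \ref{sec:count} we turn to conditions on the negative spectrum. Let
$N(L,E)$ be the supremum of the dimensions of subspaces of
$\dom(\rH^0_{X,\alpha})$ whose nonzero elements $f$ are supported in the ball
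$B_L$ and satisfy $(\rH^0_{X,\alpha}f,f)<E\|f\|^2$. By the variational principle,
$N(L,E)$ is at most the number of Dirichlet eigenvalues below $E$ in $B_L$.

\begin{theorem}\label{th:gpw}
If $\liminf_{L\to\infty}L^{-2}N(L,-CL^2)<\infty$ for some $C\ge0$, then
$\rH_{X,\alpha}$ is self-adjoint. This applies, in particular, if
$\rH_{X,\alpha}$ is lower semibounded or if $\#(X\cap B_L)=O(L^2)$.
\end{theorem}

Thus the Glazman--Povzner--Wienholtz theorem \cite{Gla}, \cite{Wie} holds for
point interactions on any locally finite set. On the line this was proved in
\cite{AKM} for $\delta$-interactions and in \cite{KM14} for
$\delta'$-interactions. The growth condition is of the same kind as the
oscillation criteria of Hartman and Wintner \cite{HW} for Sturm--Liouville
equations.

Random Hamiltonians are typically unbounded from below, with $N(L,E)$ of order
$L^d$. For them the exponent $2$ can be raised by $d$. We call a marked point
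process $(X_\omega,\alpha_\omega)$ {\em stationary} if its law is invariant under
translations by $\Z^d$, and we put $n_\omega:=\#(X_\omega\cap[0,1)^d)$.

\begin{theorem}\label{th:erg}
Let $(X_\omega,\alpha_\omega)$ be stationary.
\begin{itemize}
\item[(i)] For almost every $\omega$, either $\rH_{X_\omega,\alpha_\omega}$ is
self-adjoint or
\begin{equation}\label{eq:blow}
\lim_{L\to\infty}L^{-d-2}N(L,-CL^2)=\infty\quad\text{for every }C\ge0.
\end{equation}
\item[(ii)] If $\E\,n_\omega^{d/(d+2)}<\infty$, in particular if the process has
finite intensity, then $\rH_{X_\omega,\alpha_\omega}$ is almost surely
self-adjoint.
\end{itemize}
\end{theorem}

No independence or mixing is assumed, and the coupling constants need not have
any moments. Part (i) shows that {\em a stationary operator whose integrated
density of states is finite at one energy is self-adjoint}. The same is true for
operators $-\Delta+V_\omega$ (Proposition \ref{prop:pot}).

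Section \ref{sec:ex} provides Hamiltonians that are not self-adjoint.

\begin{theorem}\label{th:ex}
\begin{itemize}
\item[(i)] Let $X=\{n^\beta e:\,n\in\N\}$, where $\beta>0$ and $e$ is a unit
vector. Then $\rH_{X,\alpha}$ is self-adjoint for all $\alpha$ if and only if
$\beta\ge\frac12$.
\item[(ii)] There is a stationary ergodic process $(X_\omega,\alpha_\omega)$ for
which $\rH_{X_\omega,\alpha_\omega}$ is almost surely not self-adjoint.
\end{itemize}
\end{theorem}

By (i), the exponent $2$ cannot be decreased in \eqref{eq:car}, and $O(L^2)$
cannot be replaced by $O(L^{2+\eps})$ in Theorem \ref{th:gpw}. By (ii), the
hypothesis of Theorem \ref{th:erg}(ii) cannot be dropped, whereas on the line the
condition of \cite{KM10} holds for every stationary process. We do not prove that
\eqref{eq:car} is necessary for every $X$, and we do not claim that the exponent
$d/(d+2)$ is optimal.

The Appendix contains three elementary facts about oscillating sums.

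\textbf{Notation:} $B_L$ is the open ball of radius $L$ about the origin, and
$1_S$ is the indicator of a set $S$. Inner products are linear in the first
argument. The letters $c,C$ denote positive constants which may vary. We fix a
radial function $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on
$B_1$.

\section{Self-adjointness for all coupling constants}\label{sec:car}

\subsection{The adjoint operator and cutoff functions}
We abbreviate $\rH:=\rH_{X,\alpha}$ and $\rH^0:=\rH^0_{X,\alpha}$. The following
facts are proved in \cite[Section 2]{KMN}. If $u,v\in\gD(X)$ and one of them has
compact support, then
\begin{equation}\label{eq:green}
(-\Delta u,v)-(u,-\Delta v)=\sum_{y\in X}
\big(r_y(u)\overline{q_y(v)}-q_y(u)\overline{r_y(v)}\big).
\end{equation}
The adjoint $\rH^*$ acts as $-\Delta$ on the set of all $u\in\gD(X)$ satisfying
\eqref{eq:bc}. Since $\rH$ commutes with complex conjugation, it is self-adjoint
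if and only if
\[
\gN:=\ker(\rH^*-i)=\{0\}.
\]

As in \cite{KM14} and \cite{KMN}, we preserve the boundary conditions by using
cutoffs that are flat at the centres. Call $\varphi\in C_0^\infty(\R^d)$
{\em admissible} if it is constant near each point of $X$. Any
$\varphi\in C_0^\infty(\R^d)$ is made admissible by passing to
\begin{equation}\label{eq:flat}
\varphi^\eps(x):=\varphi(x)+\sum_{y\in X}\chi\Big(\frac{x-y}{\eps}\Big)
\big(\varphi(y)-\varphi(x)\big)
\end{equation}
with $\eps$ small. Then $\|\nabla\varphi^\eps\|_\infty\le
C\|\nabla\varphi\|_\infty$ with $C$ independent of $X$, and $0\le\varphi\le1$
implies $0\le\varphi^\eps\le1$. Moreover, $\varphi^\eps(x)=\varphi(x)$ if
$\varphi$ is constant within distance $2\eps$ of $x$. Second derivatives of
$\varphi^\eps$ are not controlled, but they do not appear in the next lemma.

\begin{lemma}\label{lem:id}
Let $u\in\dom(\rH^*)$ and $J:=\im(\bar u\nabla u)$. Let $\varphi$ and $\theta$ be
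admissible, with $\theta$ real. Then $\varphi u\in\dom(\rH^0)$ and
\begin{align}
\im(\rH^*u,\theta u)&=\int\nabla\theta\cdot J\,dx,\label{eq:flux}\\
(\rH\varphi u,\varphi u)&=\re(\rH^*u,|\varphi|^2u)
+\int\big(|\nabla\varphi|^2|u|^2+2\im(\bar\varphi\nabla\varphi)\cdot J\big)dx.
\label{eq:ims}
\end{align}
\end{lemma}

\begin{proof}
The support of $\nabla\varphi$ is a compact subset of $\R^d\setminus X$, and
$u\in W^{2,2}_{\rm loc}(\R^d\setminus X)$. Hence $\varphi u\in\dom(\rH^0)$ and
\[
\rH\varphi u=\varphi\rH^*u-2\nabla\varphi\cdot\nabla u-(\Delta\varphi)u.
\]
Multiply by $\overline{\varphi u}$, integrate the last term by parts, and use
$\nabla|u|^2-2\bar u\nabla u=-2iJ$. Taking real parts gives \eqref{eq:ims}. The
same computation turns the equality $(\rH^*u,\theta u)=(u,\rH\theta u)$ into
\eqref{eq:flux}.
\end{proof}

By mollification, \eqref{eq:flux} extends to compactly supported Lipschitz
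functions $\theta$ that are constant near each centre.

\subsection{Proof of Theorem \ref{th:car}}
Put $\delta(x):=\dist(x,X)$, fix a point $o\notin X$, and define
\[
\varrho(x):=\inf_\gamma\int_\gamma\delta\,ds,
\]
where $\gamma$ runs over polygonal paths from $o$ to $x$. The function $\varrho$
is locally Lipschitz and $|\nabla\varrho|\le\delta$.

\begin{lemma}\label{lem:proper}
Under the hypothesis of Theorem \ref{th:car}, $\varrho(x)\to\infty$ as
$|x|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there is a number $\ell$ such that paths with
$\int_\gamma\delta\,ds<\ell$ lead from $o$ to arbitrarily distant points. After a
small perturbation they avoid $X$. On such a path put $a_0:=o$, and let $a_{j+1}$
be the first point after $a_j$ with $|a_{j+1}-a_j|=\delta(a_j)/2$. This procedure
stops at some $a_m$. Between $a_j$ and $a_{j+1}$ we have
$\delta\ge\delta(a_j)/2$, whence $\sum_{j<m}\delta(a_j)^2\le4\ell$.

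Let $y_j\in X$ be nearest to $a_j$, with the same $y_0$ for all paths. Then
$|y_{j+1}-y_j|\le3\delta(a_j)$, and $y_m$ lies at a bounded distance from the end
of the path. Erasing loops, we obtain arbitrarily long finite sequences of
distinct centres which start at $y_0$ and satisfy
$\sum|y_{j+1}-y_j|^2\le36\ell$. All sequences with these properties form a tree.
It is locally finite because the steps are bounded. By K\"onig's lemma it has an
infinite branch, contrary to \eqref{eq:car}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:car}]
Let $u\in\gN$. If $\zeta$ is real, Lipschitz and compactly supported in
$\R^d\setminus X$, then $\re(-\Delta u,\zeta^2u)=0$, and therefore
$\|\zeta\nabla u\|\le2\|u\nabla\zeta\|$. Take
$\zeta=\min\{(\delta-\eps)_+,(R-|x|)_+\}$ and let $\eps\to0$, $R\to\infty$. This
gives
\begin{equation}\label{eq:cacc}
\|\delta\,\nabla u\|\le2\|u\|.
\end{equation}

By Lemma \ref{lem:proper}, the function $\theta:=(1-\varrho/k)_+$ has compact
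support for every $k\in\N$. It satisfies $|\nabla\theta|\le\delta/k$, so
$|\theta(x)-\theta(y)|\le|x-y|^2/k$ near each $y\in X$. Its modification
\eqref{eq:flat} therefore obeys $|\nabla\theta^\eps|\le C\delta/k$ for small
$\eps$, with $C$ depending only on $\chi$. By \eqref{eq:flux} and \eqref{eq:cacc},
\[
\int\theta^\eps|u|^2dx=\int\nabla\theta^\eps\cdot J\,dx\le\frac{2C}{k}\|u\|^2.
\]
Letting $\eps\to0$ and then $k\to\infty$, we find that $u=0$.
\end{proof}

\subsection{Two corollaries}

\begin{corollary}
If $|y-y'|\ge c(1+|y|)^{-1}$ for all distinct $y,y'\in X$, then $\rH_{X,\alpha}$
is self-adjoint for every $\alpha$.
\end{corollary}

\begin{proof}
The $n$th term of \eqref{eq:car} is at least
$c\log\frac{1+|y_{n+1}|}{1+|y_n|}$, and $|y_n|\to\infty$.
\end{proof}

\begin{corollary}\label{cor:mom}
Let $X_\omega$ be stationary and $\E\,n_\omega^{d-1}<\infty$. Then, almost surely,
$\rH_{X_\omega,\alpha}$ is self-adjoint for all $\alpha$ simultaneously.
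\end{corollary}

\begin{proof}
For $z\in\Z^d$ let $\nu_z$ be the number of centres in $z+B_3$. By the ergodic
theorem, almost surely $\sum_{|z|\le R}\nu_z^{d-1}=O(R^d)$. Fix such a
configuration and suppose that a sequence $\{y_n\}$ violates \eqref{eq:car}.

Let $m_k$ be the first index with $|y_{m_k}|\ge k$. Take an integer $R>|y_1|$ so
large that all steps from the index $m_R-1$ on are shorter than $\frac14$. For
each integer $k\in[R,2R)$, follow the sequence from $y_{m_k}$ until its distance
from $y_{m_k}$ first reaches $\frac14$. These $R$ stretches are disjoint. The
$k$th of them lies in $z_k+B_3$, where $z_k$ is a lattice point nearest to
$y_{m_k}$. By the Cauchy--Schwarz inequality it contributes at least
$(16\nu_{z_k})^{-1}$ to the series. Each lattice point occurs as $z_k$ at most
three times. Jensen's inequality now yields
\[
\sum_{n\ge m_R}|y_{n+1}-y_n|^2\ge\frac R{16}
\Big(\frac1R\sum_k\nu_{z_k}^{d-1}\Big)^{-1/(d-1)}\ge c
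\]
with $c$ independent of $R$. This is impossible for the tails of a convergent
series. So Theorem \ref{th:car} applies.
\end{proof}

\section{Negative spectrum and self-adjointness}\label{sec:count}

\subsection{A lower bound for the counting function}
By \eqref{eq:flux}, an element of $\gN$ carries a current through every large
spherical shell. We cut it off to the shell and multiply it by a phase which
opposes this current. The result has negative energy, and different shells give
independent test functions.

\begin{proposition}\label{prop:key}
Let $\{\psi_k\}\subset\gN$ be a finite family such that
\begin{equation}\label{eq:bessel}
\sum_k|(f,\psi_k)|^2\le\|f\|^2,\qquad f\in L^2(\R^d),
\end{equation}
and put $m(S):=\sum_k\int_S|\psi_k|^2dx$. Then for all $L>0$, $M\in\N$ and
$E\le0$,
\begin{equation}\label{eq:key}
N(2L,E)\ge M\,m(B_L)-\big(C_0M^2L^{-2}+|E|\big)\,m(\R^d\setminus B_L),
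\end{equation}
where $C_0$ depends only on $d$.
\end{proposition}

\begin{proof}
Divide $\{L<|x|<2L\}$ into open shells $S_1,\dots,S_M$ of width $L/M$. Applying
\eqref{eq:flat} to radial cutoffs, we find admissible functions
$\theta_j,\eta_j$ with values in $[0,1]$ such that
\begin{gather*}
\theta_j=1\ \text{on }B_L,\qquad \eta_j=1\ \text{on }\supp\nabla\theta_j,\qquad
\supp\eta_j\subset S_j,\\
|\nabla\theta_j|^2+|\nabla\eta_j|^2\le C_0M^2L^{-2}.
\end{gather*}
Put $\varphi_j:=\eta_je^{-i\theta_j}$, so that
$\im(\bar\varphi_j\nabla\varphi_j)=-\nabla\theta_j$. For $u\in\gN$,
Lemma \ref{lem:id} gives
\[
(\rH\varphi_ju,\varphi_ju)=\int\big(|\nabla\theta_j|^2+|\nabla\eta_j|^2
-2\theta_j\big)|u|^2dx.
\]
Consequently,
\begin{equation}\label{eq:neg}
((\rH-E)\varphi_ju,\varphi_ju)\le-(A_ju,u),\qquad
A_j:=2\cdot1_{B_L}-\big(C_0M^2L^{-2}+|E|\big)1_{S_j}.
\end{equation}

Let $p_j$ be the number of positive eigenvalues of the compression of $A_j$ to the
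span of the $\psi_k$. These eigenvalues do not exceed $2$. Expanding in the
eigenvectors and using \eqref{eq:bessel}, we get
\[
2p_j\ge\sum_k(A_j\psi_k,\psi_k)=2m(B_L)-\big(C_0M^2L^{-2}+|E|\big)m(S_j).
\]
By \eqref{eq:neg}, multiplication by $\varphi_j$ maps the positive spectral
subspace of the compression injectively onto a space on which the form of
$\rH-E$ is negative. For different $j$ these spaces consist of functions with
disjoint supports. Hence $N(2L,E)\ge\sum_jp_j$, and \eqref{eq:key} follows.
\end{proof}

\begin{corollary}\label{cor:key}
Let $s\ge0$ and $\tau>0$. Suppose that for every $L$ there is a family as in
Proposition \ref{prop:key}, such that $m(\R^d)=(\tau+o(1))L^s$ and
$m(\R^d\setminus B_L)=o(L^s)$ as $L\to\infty$. Then
$L^{-s-2}N(L,-CL^2)\to\infty$ for every $C\ge0$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:key} with $E=-4CL^2$ and $M=\lceil KL^2\rceil$. This gives
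\[
\liminf_{L\to\infty}L^{-s-2}N(2L,-4CL^2)\ge K\tau,
\]
and $K>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gpw}]
If $\gN\ne\{0\}$, then a single unit vector of $\gN$ satisfies the hypothesis of
Corollary \ref{cor:key} with $s=0$. This proves the first assertion. If $\rH$ is
lower semibounded, then $N(L,-L^2)=0$ for large $L$. Finally,
\begin{equation}\label{eq:rank}
N(L,0)\le\#(X\cap B_L).
\end{equation}
Indeed, a function $f\in\dom(\rH^0)$ with all $q_y(f)=0$ belongs to
$W^{2,2}(\R^d)$, and then $(\rH f,f)=\|\nabla f\|^2\ge0$.
\end{proof}

\subsection{Stationary operators}
For a stationary operator, a nontrivial deficiency space has positive dimension
per unit volume. Dimension counts of this kind are familiar from the work of
Delyon and Souillard \cite{DS}. Traces per unit volume also underlie the
self-adjointness of adjacency operators of unimodular random graphs \cite{BSV}.

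\begin{proof}[Proof of Theorem \ref{th:erg}]
(i) Let $P_\omega$ be the orthogonal projection onto $\gN$. By \eqref{eq:green},
$\gN$ is the orthogonal complement of the functions $(\rH+i)g$, where $g$ either
belongs to $C_0^\infty(\R^d\setminus X)$ or equals
$\chi((\cdot-y)/\eps)(\Phi(\cdot-y)+\alpha_y)$ with $y\in X$ and $\eps$ small. A
countable family of such functions, depending measurably on $\omega$, suffices.
By Gram--Schmidt orthogonalization, $P_\omega$ is weakly measurable. It is also
covariant under lattice translations.

Fix an orthonormal basis of $L^2([0,1)^d)$. For an element $f$ of this basis and
$R\ge0$ put
\[
\tau_R(f):=\E\big(\|1_{\R^d\setminus B_R}P_\omega f\|^2\,\big|\,\mathcal I\big),
\]
where $\mathcal I$ is the $\sigma$-algebra of invariant events. Almost surely,
$\tau_R(f)\to0$ as $R\to\infty$. Consider the invariant event on which
$\tau_0(f)=0$ for all $f$. On this event $P_\omega$ almost surely annihilates all
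lattice translates of all $f$. Thus $P_\omega=0$ and $\rH$ is self-adjoint.

Suppose now that $\tau_0(f)>0$ for some $f$, and consider the family
\[
\psi_z:=P_\omega f(\cdot-z),\qquad z\in\Z^d\cap B_{L/2}.
\]
It satisfies \eqref{eq:bessel} because the translates of $f$ are orthonormal. By
the ergodic theorem, almost surely and for every integer $R\ge0$,
\[
\frac1{|B_{L/2}|}\sum_z\int_{|x-z|\ge R}|\psi_z|^2dx\longrightarrow\tau_R(f),
\qquad L\to\infty.
\]
For $R=0$ the sum equals $m(\R^d)$. For $L>2R$ it is at least
$m(\R^d\setminus B_L)$, which is therefore $o(L^d)$. Corollary \ref{cor:key} with
$s=d$ gives \eqref{eq:blow}.

(ii) Put $p:=d/(d+2)$, and let $n_z$ be the number of centres in $z+[0,1)^d$.
Since $p<1$, the ergodic theorem shows that almost surely
\begin{equation}\label{eq:MZ}
\#(X_\omega\cap B_L)\le\Big(\sum_{|z|\le L+d}n_z^p\Big)^{1/p}=O(L^{d+2}).
\end{equation}
In view of \eqref{eq:rank}, this excludes \eqref{eq:blow} for $C=0$.
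\end{proof}

\subsection{Stationary potentials}
In this subsection $d\ge2$ is arbitrary. Let $V_\omega$ be a real stationary
random potential in $L^p_{\rm loc}(\R^d)$, where $p=2$ for $d\le3$, $p>2$ for
$d=4$, and $p=d/2$ for $d\ge5$. Define $N(L,E)$ by means of the operator
$\rH^0=-\Delta+V_\omega$ on compactly supported $W^{2,2}$ functions.

\begin{proposition}\label{prop:pot}
Almost surely, either $-\Delta+V_\omega$ is essentially self-adjoint on
$C_0^\infty(\R^d)$ or \eqref{eq:blow} holds. The first alternative holds almost
surely if $d\ge3$ and the negative part $V_-$ of $V_\omega$ satisfies
\begin{equation}\label{eq:pot}
\E\Big(\int_{[0,1)^d}V_-^{d/2}\,dx\Big)^{d/(d+2)}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
For every ball $B$, the function $1_BV_\omega$ is infinitesimally
$\Delta$-bounded. So $C_0^\infty$ is a core for $\rH^0$. By duality and
interpolation, $-\Delta+1_BV_\omega+\lambda$ is an isomorphism
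$W^{s,2}\to W^{s-2,2}$ for $s=0,1,2$ and large $\lambda$. Applying this twice to
cutoffs of $u\in\dom(\rH^*)$ gives $u\in W^{2,2}_{\rm loc}$. Thus
Lemma \ref{lem:id} holds with all functions in $C_0^\infty$ admissible, and the
proofs of Proposition \ref{prop:key} and Theorem \ref{th:erg}(i) apply.

For $d\ge3$, the Cwikel--Lieb--Rozenblum bound \cite[Theorem XIII.12]{RS} gives
$N(L,0)\le C\int_{B_L}V_-^{d/2}dx$. Under \eqref{eq:pot} this is $O(L^{d+2})$, as
in \eqref{eq:MZ}.
\end{proof}

\begin{remark}
Duerinckx and Shirley \cite{DuS} proved essential self-adjointness of the
corresponding operators on the probability space when $\E V^2<\infty$ and
$\E V_-^{s}<\infty$ for some $s>d/2$. Condition \eqref{eq:pot} includes the
endpoint $s=d/2$.
\end{remark}

\section{Hamiltonians that are not self-adjoint}\label{sec:ex}

In both examples we exhibit $u\in\dom(\rH^*)$ with $\im(\rH^*u,u)\ne0$.

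\subsection{Centres on a ray}
Let $0<\beta<\frac12$. Put
\[
x(t):=t^\beta,\qquad y_n:=x(n)e,\qquad A(t):=x'(t)^{(d-2)/2},\qquad q_n:=i^nA(n).
\]
Let $G:=\chi\Phi$ and $s_k:=\sin(\pi k/2)$. For a smooth real function $\zeta$ on
$(0,\infty)$ with $|\zeta^{(j)}(t)|\le C_jt^{-j}$ for all $j\ge0$, define
\begin{align}
S_n(\zeta)&:=\im\Big(\bar q_n\sum_{m\ne n}\zeta(m)q_mG(y_m-y_n)\Big)\notag\\
&=\sum_{k\ne0}s_k\,\zeta(n+k)A(n)A(n+k)G(y_{n+k}-y_n).\label{eq:S}
\end{align}

\begin{lemma}\label{lem:S}
There is $\kappa>0$ such that $S_n(\zeta)=\kappa\zeta'(n)+O(n^{-3/2})$. The
remainder is uniform in $\zeta$ for fixed constants $C_j$.
\end{lemma}

\begin{proof}
Let $n$ be large and $T:=\sqrt n$. Only the terms with $|k|\le Cn^{1-\beta}$ are
present in \eqref{eq:S}. Split the sum using the factor
$\vartheta(k):=\chi(ke/T)$. In the part containing $1-\vartheta$, the coefficient
of $s_k$ is a smooth function of $k$ whose $j$th derivative is $O(nT^{-j})$. By
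Lemma \ref{lem:app}(i), this part is $O(n^{-2})$.

On the support of $\vartheta$ we may replace $G$ by $\Phi$, since $Tx'(n)\to0$.
Write
\[
x(n+t)-x(n)=x'(n)\,t\,\varpi(t/n),\qquad
\varpi(\sigma):=\frac{(1+\sigma)^\beta-1}{\beta\sigma},
\]
and note that $\varpi(0)=1$ and $\varpi'(0)=(\beta-1)/2$.

{\em The case $d=3$.} Put $g(t):=\zeta(n+t)(1+t/n)^{(\beta-1)/2}/\varpi(t/n)$.
Then $g'(0)=\zeta'(n)$. The remaining part of \eqref{eq:S} is
$\sum_{k\ge1}s_kF(k)$, where
\[
F(t):=\vartheta(t)\,\frac{g(t)-g(-t)}{4\pi t}.
\]
This function is smooth, $F(0)=\zeta'(n)/2\pi$ and $F^{(j)}=O(n^{-1}T^{-j})$.
Formula \eqref{eq:sine4} gives the assertion with $\kappa=1/4\pi$.

{\em The case $d=2$.} Now $A=1$. The terms $\log x'(n)$ and $\log\varpi(k/n)$ are
smooth in $k$, so they contribute $O(n^{-2})$ by Lemma \ref{lem:app}(i). What is
left is $-\frac1{2\pi}\sum_{k\ge1}s_kF(k)$, where
\[
F(t):=\vartheta(t)\big(\zeta(n+t)-\zeta(n-t)\big)\log|t|
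=\vartheta(t)\big(2\zeta'(n)+t^2g(t)\big)\,t\log|t|
\]
for a smooth $g$ with $g^{(j)}=O(n^{-3-j})$. Let $D$ be the second difference
operator of the Appendix and $\ell(t):=t\log|t|$. Then
\[
\sum_{k\ge1}\big|D^2F(k)-2\zeta'(n)D^2\ell(k)\big|
=O(n^{-1}T^{-2}\log n)+O(n^{-3}\log^2n).
\]
The functions $F$ and $\ell$ are odd. Hence \eqref{eq:sine4} for $F$, followed by
\eqref{eq:sine2} for $D\ell$, gives
\[
\sum_{k\ge1}s_kF(k)=-\zeta'(n)\sum_{k\ge1}s_kD\ell(k)+O(n^{-3/2}).
\]
The numbers $D\ell(k)=\int_{-1}^1\frac{1-|\sigma|}{k+\sigma}\,d\sigma$ decrease
strictly to zero. So the alternating series
$\kappa:=\frac1{2\pi}\sum_{k\ge1}s_kD\ell(k)$ has a positive sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}(i)]
If $\beta\ge\frac12$, then $\#(X\cap B_L)\le L^2$ and Theorem \ref{th:gpw}
applies. Let $\beta<\frac12$. For $K=2,4,8,\dots$ put
\[
\theta_K(t):=\chi(te/K),\qquad v_K:=\sum_n\theta_K(n)q_nG(\cdot-y_n).
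\]

{\em Step 1: $v_K$ and $\Delta v_K$ converge in $L^2$.} Let $h:=K^{\beta-1}$ and
\[
\mu_K(\xi):=\sum_n\big(\theta_{2K}(n)-\theta_K(n)\big)q_ne^{-i\xi x(n)},
\qquad\xi\in\R.
\]
Away from the origin, $\Delta G$ coincides with a function in $C_0^\infty$. The
Fourier transforms of this function and of $G$ are $O((1+|p|^2)^{-1})$.
Integrating over the directions orthogonal to $e$, we obtain
\[
\|v_{2K}-v_K\|^2+\|\Delta(v_{2K}-v_K)\|^2\le
C\int_\R|\mu_K(\xi)|^2(1+|\xi|)^{d-5}d\xi.
\]
Fix $\eps>0$ with $3\eps<1-2\beta$. For $|\xi|\le K^{-\eps}h^{-1}$,
Lemma \ref{lem:app}(i) shows that $\mu_K(\xi)$ decays faster than any power of
$K$. By Lemma \ref{lem:app}(iii), the integral of $|\mu_K|^2$ over any interval of
length $h^{-1}$ is at most $CKh^{d-3}$. Thus the region $|\xi|>K^{-\eps}h^{-1}$
contributes at most $CK^{1+3\eps}h^2=CK^{2\beta-1+3\eps}$. This is a negative
power of $K$, so both sequences converge. The limit
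$v=\sum_nq_nG(\cdot-y_n)$ belongs to $\gD(X)$.

{\em Step 2: the boundary conditions.} We have $q_{y_n}(v)=q_n$ and
$\im(\bar q_nr_{y_n}(v))=S_n(1)$. Put
\[
w_n(z):=\frac{iS_n(1)}{\bar q_n}\,\chi\Big(\frac{z-y_n}{c\,x'(n)}\Big),
\qquad z\in\R^d,
\]
where $c$ is so small that the supports are disjoint. By Lemma \ref{lem:S},
\[
\|w_n\|^2_{W^{2,2}}\le Cn^{-3}x'(n)^{-2}\le Cn^{-1-2\beta}.
\]
Hence $u:=v-\sum_nw_n$ belongs to $\gD(X)$. The numbers
$\alpha_{y_n}:=r_{y_n}(u)/q_n$ are real, and $u\in\dom(\rH^*_{X,\alpha})$.

{\em Step 3: the flux.} The functions $u_K:=v_K-\sum_n\theta_K(n)w_n$ have compact
support, and $u_K\to u$, $\Delta u_K\to\Delta u$ in $L^2$. Applying
\eqref{eq:green} to $u_K$ and $u$, we get
\[
2\im(\rH^*u,u)=\lim_{K\to\infty}\sum_n\big(S_n(\theta_K)-\theta_K(n)S_n(1)\big).
\]
Since $G$ has compact support, for large $K$ only the terms with $K/2\le n\le4K$
are nonzero. By Lemma \ref{lem:S} the sum equals
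$\kappa\sum_n\theta_K'(n)+O(K^{-1/2})$, which tends to $-\kappa\ne0$.
\end{proof}

\subsection{A stationary example}
It is well known that clouds of point interactions approximate regular potentials
(see, e.g., \cite{FHT}). We need only the following elementary form of this fact.

\begin{lemma}\label{lem:cloud}
Let $U$ be bounded and open, and let $v\in C^\infty(\R^d)$. Suppose that in $U$
the function $v$ has no zeros and $V:=\Delta v/v$ is real. Then for every $\eps>0$
there are a finite set $Y\subset U$, real numbers $\{\alpha_y\}_{y\in Y}$, and
$w\in\gD(Y)$ with compact support in $U$, such that $v+w$ satisfies \eqref{eq:bc}
on $Y$ and
\[
\|w\|+\|\Delta(v+w)\|_{L^2(U)}<\eps.
\]
\end{lemma}

\begin{proof}
Choose finitely many disjoint closed balls $B^y\subset U$ with centres $y$ and
radii at most $\rho$, which cover $U$ up to a set of measure $\rho$. Let $Y$
consist of the centres with $\Delta v(y)\ne0$, and put
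\[
w:=\sum_{y\in Y}\Delta v(y)\big(\Phi*1_{B^y}-|B^y|\,\Phi(\cdot-y)\big).
\]
By the mean value property, each term vanishes outside its ball. Scaling gives
$\|w\|=O(\rho^2)$. Outside $Y$ we have $\Delta w=-\sum_y\Delta v(y)1_{B^y}$, which
tends to $-\Delta v$ in $L^2(U)$ as $\rho\to0$. Finally,
\[
q_y(v+w)=-|B^y|V(y)v(y)\ne0,\qquad
r_y(v+w)=\big(1+V(y)(\Phi*1_{B^y})(y)\big)v(y),
\]
and the ratio of these two numbers is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}(ii)]
We first treat $d=2$.

{\em Step 1: a stationary forest.} Let $\omega=(\omega_1,\omega_2)$ be a pair of
$2$-adic integers distributed according to Haar measure. The group $\Z^2$ acts
ergodically by addition. Almost surely neither coordinate is an ordinary integer,
and we assume this. For $m\in\Z$ let $2^{k(m)}$ be the largest power of $2$
dividing $m+\omega_1$. Join $(m,l)\in\Z^2$ to $(m+1,l')$, where $l'$ is the
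largest integer with $l'\le l$ and $2^{k(m)}\mid l'+\omega_2$. Every vertex is
then the origin of an infinite path. The map $l\mapsto l'$ is nondecreasing, so
paths may merge but do not cross.

Each vertex $(m,l)$ lies on only finitely many paths. Indeed, choose $k$ with
$2^k\nmid l+\omega_2$, and then $m'<m$ with $k(m')\ge k$. If a path meets column
$m'$, its heights $l''$ in all later columns satisfy $2^k\mid l''+\omega_2$. Such
a path misses $(m,l)$. The other paths through $(m,l)$ start in finitely many
columns, and the maps $l\mapsto l'$ are finite-to-one.

{\em Step 2: disjoint strips.} Suppose that $p$ paths contain $(m,l)$. Divide the
segment $\{m\}\times[l,l+1]$ into $2p+1$ equal parts and assign the even-numbered
parts to these paths. Do so in the order which the paths had in column $m-1$,
placing the path that starts at $(m,l)$ on top. This recursive rule is well
defined by Step 1. Join the intervals of each path in consecutive columns by
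trapezoids. Since the order is preserved, we obtain a locally finite family of
disjoint open strips, one for each path. Each strip is a Jordan domain on the
Riemann sphere with $\infty$ on its boundary.

{\em Step 3: centres in one strip.} Map a strip conformally onto
$\{\xi+i\eta:\,|\eta|<1\}$, sending the centroid of its first trapezoid to $0$ and
the point $\infty$ to $\xi=+\infty$. Fix a nonzero real $a\in C_0^\infty(-1,1)$
and a smooth real function $\gamma$ with $\gamma=0$ on $(-\infty,0]$ and
$\gamma=1$ on $[1,\infty)$. Put
\[
v:=\gamma(\xi)\,a(\eta)\,\lambda(\xi)^{-1/2}
\exp\Big(i\int_0^\xi\lambda(t)\,dt\Big),
\]
where $\lambda>0$ is smooth and grows so fast that $v\in L^2(\R^2)$. Extended by
zero, $v$ is smooth on $\R^2$. For $\xi\ge1$ we have
\[
\im(\bar v\,\partial_\xi v)=a(\eta)^2,\qquad\im(\bar v\,\partial_\eta v)=0.
\]
By conformal invariance, $\im(\bar v\Delta v)=0$ there.

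Apply Lemma \ref{lem:cloud} with $\eps=2^{-j}$ to each of the sets
$U_j:=\{j<\xi<j+1,\ v\ne0\}$, $j\ge1$. This produces a locally finite set of
centres in the strip, coupling constants, and functions $w_j$. Let
$(X_\omega,\alpha_\omega)$ be the union of these data over all strips. For any one
strip, $u:=v+\sum_jw_j$ vanishes near the centres in the other strips, and so
$u\in\dom(\rH^*)$.

Near the curve $\{\xi=j\}$ there are no centres and $u=v$. Choose an admissible
$\theta_j$ which, on $\supp u$, depends only on $\xi$ and drops from $1$ to $0$
near this curve. By \eqref{eq:flux},
$\im(\rH^*u,\theta_ju)=-\int a^2d\eta$. Letting $j\to\infty$, we get
$\im(\rH^*u,u)\ne0$.

{\em Step 4: stationarity.} We make all choices in Step 3 after translating the
origin of the path to $0$. The normalized conformal map is a Borel function of the
vertices of the trapezoids, by Carath\'eodory's convergence theorem. The function
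$\lambda$ can be given by a fixed formula in terms of the areas of the sets
$\{j<\xi<j+1\}$. In Lemma \ref{lem:cloud} we use the first suitable family of
balls with rational data in a fixed enumeration. Then $(X_\omega,\alpha_\omega)$
is a measurable covariant function of $\omega$. Hence it is stationary and
ergodic.

For $d=3$, replace $v$ by $v(x_1,x_2)\,a(2x_3)$, apply Lemma \ref{lem:cloud} in
$\R^3$, and repeat the resulting configuration with period $1$ in $x_3$. The rest
of the argument is unchanged.
\end{proof}

\appendix

\section{Oscillating sums}

Recall that $s_k=\sin(\pi k/2)$, and put $DF(k):=F(k+1)-2F(k)+F(k-1)$.

\begin{lemma}\label{lem:app}
\begin{itemize}
\item[(i)] If $F\in C_0^\infty(\R)$ and $j\in\N$, then
$\big|\sum_{k\in\Z}i^kF(k)\big|\le\|F^{(j)}\|_{L^1}$.
\item[(ii)] If $F(k)\to0$ as $k\to\infty$ and $\sum_{k\ge1}s_kF(k)$ converges,
then
\begin{align}
\sum_{k\ge1}s_kF(k)&=\tfrac12F(0)-\tfrac12\sum_{k\ge1}s_kDF(k)\label{eq:sine2}\\
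&=\tfrac12F(0)-\tfrac14DF(0)+\tfrac14\sum_{k\ge1}s_kD^2F(k).\label{eq:sine4}
\end{align}
\item[(iii)] If finitely many real numbers $t_n$ have mutual distances at least
$h$, then for every interval $I$,
\[
\int_I\Big|\sum_nc_ne^{-i\xi t_n}\Big|^2d\xi
\le\big(|I|+2\pi h^{-1}\big)\sum_n|c_n|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Replacing $F$ by $F(\cdot+1)-F$ multiplies the sum by $-1-i$. The $\ell^1$
norm of the $j$th difference of $F$ is at most $\|F^{(j)}\|_{L^1}$.

(ii) Since $s_0=0$, $s_1=1$ and $s_{k-1}+s_{k+1}=0$, we have
$\sum_{k\ge1}s_k(F(k+1)+F(k-1))=F(0)$. This is \eqref{eq:sine2}. Applying it to
$DF$ gives \eqref{eq:sine4}.

(iii) This is the mean value inequality of Montgomery and Vaughan \cite{MV}.
\end{proof}

\end{document}
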